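\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{The}{Theorem}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cla}[Lem]{Claim}
\newtheorem{Prob}{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathfrak{o}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{On the Cohen--Lenstra series of plane curve singularities}
\author{Claude}
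\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the series $Z_R(t)=\sum t^{\ell(M)}/|\Aut M|$, summed over the
finite modules of a one-dimensional complete local ring $R$ with finite
residue field. For reduced $R$ we prove that $Z_R$ is an entire multiple
of the series of the normalization if and only if $R$ is a plane curve
singularity. This answers a question of Huang. The meromorphic
continuation extends to non-reduced plane curves over finite fields. We
also show that the total mass $Z_R(1)$ is a completely multiplicative
function of the equation of the curve. The proofs rest on triangular
relations between three ways of counting modules by their generators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline}
Let $R$ be a complete noetherian local ring with maximal ideal $\m$ and
finite residue field $k$, of cardinality $q$ and characteristic $p$.
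Write $\ell(M)$ for the length of a finite $R$-module $M$. The
\emph{Cohen--Lenstra series} of $R$ is
\[
Z_R(t)=\sum_M \frac{t^{\ell(M)}}{|\Aut M|},
\]
where $M$ runs over the isomorphism classes of finite modules. For
$R=\F_q[[x,y]]/(f)$, the coefficient of $t^n$ is the number of commuting
pairs of nilpotent $n\times n$ matrices on which $f$ vanishes, divided
by $|\GL_n(\F_q)|$. The \emph{total mass} $Z_R(1)$ is the normalizing
constant of the Cohen--Lenstra distribution on $R$-modules, which exists
only when the mass is finite. For a discrete valuation ring one has
\cite{CL}
\begin{equation}\label{dvr}
Z_R(t)=\prod_{j\ge1}(1-q^{-j}t)^{-1}.
\end{equation}

Suppose that $R$ is reduced of dimension one. Its normalization
$\tilde R$ is a product of discrete valuation rings, so $Z_{\tilde R}$
is a product of series \eqref{dvr} (we measure lengths over $R$). Huang
\cite{H} computed $Z_R$ for the node, found that $Z_R/Z_{\tilde R}$ is
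an entire function, and asked whether this persists for other curve
singularities. Our main result is the complete answer
(Theorem~\ref{main} and Corollary~\ref{criterion}):
\[
Z_R/Z_{\tilde R}\ \text{ is entire}
\quad\Longleftrightarrow\quad Z_R(1)<\infty
\quad\Longleftrightarrow\quad \dim_k\m/\m^2\le2 .
\]
It holds in equal and in mixed characteristic, and the Taylor
coefficients of the entire function decay like $e^{-cn^2}$. With a
suitable denominator, Theorem~\ref{main} also covers non-reduced plane
curves which are defined over a finite field or are flat over $\Z_p$.

The second result concerns the mass. If $S$ is a complete regular local
ring of dimension two with finite residue field, then
\begin{equation}\label{mass.intro}
Z_{S/(ff')}(1)=Z_{S/(f)}(1)\,Z_{S/(f')}(1)
\end{equation}
for all nonzero non-units $f,f'$, coprime or not (Theorem~\ref{mass}).
For example, the group ring over $\Z_p$ of a cyclic $p$-group has the
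same mass as its maximal order.

\subsection{Context of the problem}
The series of the smooth plane goes back to Feit and Fine \cite{FF}. For
singular curves, the continuation was known, to our knowledge, only in
special families, where it is read off from an explicit formula. These
are the node \cite{H}, the cusp \cite{HJ1}, the singularities $y^2=x^n$
\cite{HJ2}, and inert quadratic orders \cite{CH}. We are also aware of
work of Huang, Jiang and Oblomkov giving explicit sums for the branches
$y^a=x^b$. The formula for the node shows that $Z_R/Z_{\tilde R}$ takes
the value $1$ at $t=1$, which is a case of \eqref{mass.intro}. On the
arithmetic side, Wittmann \cite{W} proved the conjecture of Greither
\cite{G} that $\Z_p[C_{p^n}]$ has finite mass.

The series $Z_R$ is a limit of the zeta functions which count submodules
of $R^d$, see \cite{CL,W,HJ2}. For reduced $R$, each of these is a
polynomial multiple of the corresponding function for $\tilde R$, by the
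theorem of Bushnell and Reiner \cite{BR}. Motivic versions are proved in
\cite{BRV} for $d=1$ and in \cite{HJ2} for all $d$. For reduced plane
curves the polynomial satisfies a functional equation \cite{Y,HJ2}. What
was missing is an estimate which controls the limit in $d$ on arbitrarily
large discs.

We obtain it by the method of Bader and Onn \cite{BO}. To diagonalize a
Hecke algebra of $\GL_n$ over a local ring, they pass from its geometric
basis to a \emph{cellular} basis. A cellular element is a sum of
geometric ones weighted by numbers of submodules. This is a triangular
relation, which they invert with the M\"obius function of the submodule
lattice. A cellular element also factors through a smaller module, and
this gives a second triangular relation, running in the opposite
direction. We apply the same scheme to series instead of operators. The
second relation closes up exactly on a regular surface, and this is
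where planarity enters.

\subsection{Content of the paper}
Section~\ref{sec:series} introduces the geometric, cellular and lattice
series. In Section~\ref{sec:cg} the cellular series of a regular surface
are computed. It follows that modules with $m$ generators contribute
$O(q^{-m(m-1)/2})$ to $Z_R(1/4)$. In Section~\ref{sec:zg} we show that on
a plane curve their contribution is a rational function whose numerator
has degree $O(m)$. Section~\ref{sec:limit} combines these two facts by
the maximum principle. Section~\ref{sec:mass} treats the mass, and
Section~\ref{sec:problems} lists open problems. Three claims on local
rings are deferred to the appendix.

\section{Series associated to finite modules}\label{sec:series}

\subsection{Plane curve singularities}
Throughout, $S$ is a complete regular local ring of dimension two with
residue field $k$. A \emph{plane curve singularity} is a ring
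\[
R=S/(f),\qquad f=f_1^{r_1}\cdots f_s^{r_s},\qquad s\ge1,
\]
where the $f_i$ are pairwise non-associate primes and $r_i\ge1$. By
Cohen's structure theorem, a reduced ring $R$ of dimension one has this
form if and only if $\dim_k\m/\m^2\le2$.

The normalization $\OO_i$ of the branch $S/(f_i)$ is a complete discrete
valuation ring. Let $q^{\nu_i}$ be the cardinality of its residue field.
For $0\le d\le\infty$ put
\begin{equation}\label{denominator}
D_d(t)=\prod_{i=1}^s\,\prod_{b=1}^{r_i}\,\prod_{j=1}^d
\bigl(1-(q^{-j}t^b)^{\nu_i}\bigr).
\end{equation}
The function $D_\infty$ is entire and has no zeros in $|t|\le1$. If $R$
is reduced, then $Z_{\tilde R}=1/D_\infty$.

The total ring of fractions of $R$ is $K=\prod K_i$, with
$K_i=S_{(f_i)}/(f_i^{r_i})$. In Sections~\ref{sec:zg} and
\ref{sec:limit} we use the condition
\begin{equation}\tag{$*$}
\text{each $K_i$ contains a field.}
\end{equation}
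It holds if $R$ is reduced, if $pR=0$, and if $p$ is not a zero divisor
in $R$.

\subsection{Geometric, cellular and lattice series}
In this subsection $R$ is any complete noetherian local ring with
residue field $k$. For a finite module $M$ let
\[
\mu(M)=\dim_kM/\m M,\qquad w(M)=t^{\ell(M)}/|\Aut M|.
\]
We write $\qb{n}{m}$ for the number of $m$-dimensional subspaces of
$k^n$, and $\GL_m$ for $\GL_m(k)$. Define the following elements of
$\Q[[t]]$.
\begin{enumerate}
\item[(a)] The \emph{geometric} series
$\gb_m=\sum_{\mu(M)=m}w(M)$. Thus $\gb_0=1$ and $Z_R=\sum_m\gb_m$.
\item[(b)] The \emph{cellular} series
\[
\cb_m=\sum_M\#\{U\subset M\mid M/U\simeq k^m\}\;w(M).
\]
Thus $\cb_0=Z_R$.
\item[(c)] The \emph{lattice} series
$\zb_d=\sum_L(q^{-d}t)^{\ell(R^d/L)}$, where $L$ runs over the submodules
of finite index in $R^d$.
\end{enumerate}
A superscript indicates the ring when necessary. Both $\gb_m$ and $\cb_m$
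are divisible by $t^m$, so the infinite sums below converge formally. We
write $\sum a_nt^n\preceq\sum b_nt^n$ if $|a_n|\le b_n$ for all $n$.

\begin{Lem}\label{triangular}
Let $\theta_{d,m}=\prod_{i=0}^{m-1}(1-q^{i-d})$. Then
\begin{gather}
\cb_m=\sum_{n\ge m}\qb{n}{m}\gb_n,\qquad
1=\sum_{m\ge0}(-1)^mq^{\binom m2}\cb_m,\tag{\textbf{c-g}}\\
\zb_d=\sum_{m\le d}\theta_{d,m}\,\gb_m.\tag{\textbf{z-g}}
\end{gather}
\end{Lem}

\begin{proof}
The submodules $U$ in (b) correspond to the subspaces of codimension $m$
in $M/\m M$, which gives the first relation. The second is its M\"obius
inversion: the sum $\sum_m(-1)^mq^{\binom m2}\qb nm$ vanishes for $n>0$.

By Nakayama's lemma there are $q^{d\ell(M)}\theta_{d,\mu(M)}$ surjections
$R^d\to M$. The group $\Aut M$ acts freely on them, and its orbits
correspond to the submodules $L$ with $R^d/L\simeq M$. Since
$\theta_{d,m}=0$ for $m>d$, this gives (\textbf{z-g}).
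\end{proof}

For $d\ge m$ the number $\theta_{d,m}$ is positive, and it increases to
$1$ with $d$. Hence $\zb_d$ increases to $Z_R$ coefficientwise, and
\begin{equation}\label{monotone}
\zb_d\preceq Z_R,\qquad Z_R(1)=\lim_{d\to\infty}\zb_d(1)\in(0,\infty].
\end{equation}

\section{Transition matrix: cellular to geometric}\label{sec:cg}

In this section $\cb_m$ denotes the cellular series of the surface $S$.

\subsection{An abstract recursion}
The series $\cb_m$ counts pairs $U\subset M$. Grouping them by $M$ gave
(\textbf{c-g}). We now group them by the smaller module $U$. We use
Riedtmann's formula (\cite{Ri}, see also \cite[\S2]{Hu}), summed over the
middle terms: for finite modules $A$ and $U$,
\begin{equation}\label{riedtmann}
\sum_M\frac{\#\{U'\subset M\mid U'\simeq U,\ M/U'\simeq A\}}{|\Aut M|}
=\frac{|\Ext^1(A,U)|}{|\Hom(A,U)|\,|\Aut A|\,|\Aut U|}.
\end{equation}

\begin{Pro}\label{recursion}
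For all $m\ge0$,
\begin{equation}\tag{\textbf{c-c}}
|\GL_m|\,\cb_m=t^m\sum_{j\le m}\qb mj\,|\GL_j|\,\cb_j .
\end{equation}
\end{Pro}

\begin{proof}
The groups $\Ext^i_S(k,U)$ are the cohomology of the Koszul complex
$U\to U^2\to U$. For finite $U$ the alternating sum of their lengths is
zero, and $\Ext^2_S(k,U)\simeq U\otimes_Sk$. Therefore
\[
|\Ext_S^1(k^m,U)|\big/|\Hom_S(k^m,U)|=q^{m\mu(U)} .
\]
Taking $A=k^m$ in \eqref{riedtmann} and summing over $U$, we get
\[
|\GL_m|\,\cb_m=t^m\sum_Uq^{m\mu(U)}w(U).
\]
Counting the linear maps $k^n\to k^m$ by rank gives
$q^{mn}=\sum_j\qb mj\qb nj|\GL_j|$. Substitute this with $n=\mu(U)$ and
use (\textbf{c-g}).
\end{proof}

The use of the Koszul complex to compare generators with socles is
familiar from the theory of Hilbert schemes of surfaces \cite{ES}.

\subsection{Explicit calculation}
Moving the term $j=m$ in (\textbf{c-c}) to the left and iterating, we
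find that $\cb_m=\beta_mZ_S$, where $\beta_0=1$ and
\begin{equation}\label{beta}
\beta_m=\frac1{|\GL_m|}\sum_{0=m_0<m_1<\dots<m_r=m}\
\prod_{i=1}^r\qb{m_i}{m_{i-1}}\frac{t^{m_i}}{1-t^{m_i}}\qquad(m\ge1).
\end{equation}

\begin{The}\label{tail}
Let $R$ be a nonzero quotient of $S$. For every $m$ the series $\gb_m^R$
converges at $t=1/4$, and
\[
\gb^R_m(1/4)\le3\,q^{-\binom m2}.
\]
\end{The}

\begin{proof}
The product of Gaussian coefficients in \eqref{beta} counts the flags in
$k^m$ with dimensions $m_i$. It is at most the number of complete flags,
which is $|\GL_m|(q-1)^{-m}q^{-\binom m2}$. Summing over the subsets
$\{m_1,\dots,m_{r-1}\}$ of $\{1,\dots,m-1\}$ gives
\[
q^{\binom m2}\beta_m\preceq\frac{t^m}{(1-t)(1-t^2)\cdots(1-t^m)} .
\]
Since $\prod_{j\ge1}(1-4^{-j})\ge1-\sum_{j\ge1}4^{-j}=2/3$, we have
$q^{\binom m2}\beta_m(1/4)\le\frac32\,4^{-m}$.

The second relation in (\textbf{c-g}) now reads
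$Z_S\sum_m(-1)^mq^{\binom m2}\beta_m=1$. Hence
\[
Z_S\preceq\frac1{1-Y},\qquad Y=\sum_{m\ge1}q^{\binom m2}\beta_m .
\]
As $Y(1/4)\le1/2$, it follows that $Z_S(1/4)\le2$, and so
$\cb_m(1/4)\le3q^{-\binom m2}$. Finally, an $R$-module has the same
length, automorphisms and number of generators over $S$ as over $R$.
Thus $\gb^R_m\preceq\gb_m^S\preceq\cb_m$.
\end{proof}

\section{Transition matrix: lattices to geometric}\label{sec:zg}

In this section $R$ is a plane curve singularity satisfying $(*)$. We
show that $D_d\zb_d$ is a polynomial of degree $O(d)$, and transfer this
to the geometric series. For reduced $R$ the argument is that of
\cite{BR}, with attention to the degree. In the non-reduced case we
combine it with the parabolic coordinates which Ranga Rao used for
nilpotent orbital integrals \cite{RR}.

\subsection{Abstract description}
By Claim~\ref{overring} there is a ring $R'$ with
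\[
R\subset R'=\prod_{i=1}^s\OO_i[\e]/(\e^{r_i})\subset K,
\qquad[R':R]<\infty .
\]
Fix $d\ge1$. We first parametrize the submodules of $R'^d$, one factor at
a time.

Let $\OO$ be one of the $\OO_i$, let $F$ be its field of fractions, and
let $B=\OO[\e]/(\e^r)$. Consider the free $\OO$-module
\[
V=V_0\oplus\dots\oplus V_{r-1},\qquad V_a=\OO^d,
\]
with the flag $V_{\ge a}=V_a\oplus\dots\oplus V_{r-1}$. Let $W$ be the
$\OO$-module of pairs $w=(X,u)$, where $u\in\Hom_\OO(V,\OO^d)$ and
$X\in\End_\OO(V)$ satisfies $XV_{\ge a}\subset V_{\ge a+1}$ for all $a$.
Define
\[
\gamma_w:V\to B^d,\qquad
\gamma_w(v)=\sum_{a=0}^{r-1}\e^a\,u(X^{r-1-a}v).
\]
Then $\gamma_wX=\e\gamma_w$. So $\gamma_w$ is $B$-linear if $\e$ acts on
$V$ by $X$.

Identify $B^d$ with $V$ by $\e^a\OO^d=V_a$. Then $\gamma_w$ preserves the
flag. For $1\le b<r$ let $A_b:V_{b-1}\to V_b$ be the corresponding block
of $X$, and let $A_r$ be the restriction of $u$ to $V_{r-1}$. The diagonal
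block of $\gamma_w$ on $V_a$ is $A_rA_{r-1}\cdots A_{a+1}$. Therefore
\begin{equation}\label{det}
\det\gamma_w=\prod_{b=1}^r(\det A_b)^b .
\end{equation}
We give $W$ its Haar probability measure.

\begin{Lem}\label{measure}
There is a constant $c>0$ such that, for every $B$-submodule
$\Lambda\subset B^d$ of finite index, the set
$\{w\in W\mid\gamma_wV=\Lambda\}$ has measure $c\,[B^d:\Lambda]^{-d}$.
\end{Lem}

\begin{proof}
Let $P\subset\GL(V\otimes F)$ be the stabilizer of the flag. The map
$w\mapsto\gamma_w$ is a homeomorphism from
$\{w\in W\otimes F\mid\det\gamma_w\ne0\}$ onto $P$. Its inverse is
$\gamma\mapsto(\gamma^{-1}\e\gamma,\ \mathrm{pr}\circ\gamma)$, where
$\mathrm{pr}$ takes the coefficient of $\e^{r-1}$. Use it to transport
the additive Haar measure $dw$ to $P$.

Right translation by $\sigma\in P$ corresponds to the linear map
$(X,u)\mapsto(\sigma^{-1}X\sigma,u\sigma)$. It multiplies $dw$ by
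$\Delta(\sigma)|\det\sigma|^d$, where $\Delta(\sigma)$ is the modulus of
$X\mapsto\sigma^{-1}X\sigma$ on the nilradical of the Lie algebra of $P$.
The same translation multiplies a left Haar measure of $P$ by
$\Delta(\sigma)$. Hence $|\det\gamma_w|^{-d}dw$ is a left Haar measure.

Choose a basis of $\Lambda$ adapted to the submodules
$\Lambda\cap\e^aB^d$. This gives $\gamma_0\in P$ with
$\gamma_0V=\Lambda$. The set of all such elements is the coset
$\gamma_0(P\cap\GL(V))$. The corresponding pairs $(X,u)$ lie in $W$,
because $\e\Lambda\subset\Lambda\subset B^d$. The measure of the coset is
$c\,|\det\gamma_0|^d=c\,[B^d:\Lambda]^{-d}$.
\end{proof}

From now on $V$, $W$, $\gamma_w$ and $c$ denote the products of these
objects over the $s$ factors of $R'$. The blocks belonging to the $i$-th
factor are $A_{i,b}$. Each $w\in W$ makes $V$ into an $R'$-module, and
$\gamma_w:V\to R'^d$ is $R'$-linear. If $v_i$ is the valuation of $\OO_i$,
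then \eqref{det} gives, for almost all $w$,
\begin{equation}\label{length}
\ell(R'^d/\gamma_wV)=\sum_{i=1}^s\sum_{b=1}^{r_i}b\,\nu_i\,v_i(\det A_{i,b}).
\end{equation}

Let $\varpi\in\prod\OO_i$ be a tuple of uniformizers. The annihilator of
$R'/R$ in $R$ is an ideal of finite index in $R'$, and $\varpi$ lies in
the Jacobson radical of $R'$. So we may fix $N\ge1$, independent of $d$,
with $\varpi^NR'\subset R$. For $w\in W$ set
\[
\Psi(w)=\sum_{L_0}(q^{-d}t)^{\ell(V/L_0)},
\]
where $L_0$ runs over the $R$-submodules of $V$ such that
\[
\varpi^NV\subset L_0,\qquad R'L_0=V,\qquad\gamma_wL_0\subset R^d .
\]
These conditions involve only $X$ and $\gamma_w$ modulo $\varpi^N$. Thus
$\Psi$ is constant on the cosets of $\varpi^NW$. Its values are
polynomials in $t$ of degree at most $d\,\ell(R'/\varpi^NR')$.

\begin{Pro}\label{integral}
We have
\[
\zb_d=c^{-1}(q^{-d}t)^{-d\,\ell(R'/R)}
\int_W\Psi(w)\,t^{\ell(R'^d/\gamma_wV)}\,dw .
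\]
\end{Pro}

\begin{proof}
Group the submodules $L\subset R^d$ of finite index according to
$\Lambda=R'L$. Note that $\varpi^N\Lambda\subset RL=L$. So if
$\gamma_wV=\Lambda$, then $L_0\mapsto L=\gamma_wL_0$ is a bijection from
the terms of $\Psi(w)$ onto the submodules $L\subset R^d$ with
$R'L=\Lambda$. Moreover,
\[
\ell(R^d/L)=\ell(R'^d/\Lambda)+\ell(V/L_0)-d\,\ell(R'/R).
\]
By Lemma~\ref{measure}, the set of such $w$ has measure
$c\,q^{-d\ell(R'^d/\Lambda)}$. It remains to sum over $\Lambda$.
\end{proof}

\subsection{Explicit calculation}
Put $C=\ell(R'/\varpi^NR')+N\deg D_1$. This number depends only on $R$.
Note that $\deg D_d=d\deg D_1\le Cd$.

\begin{The}\label{degree}
For every $d\ge0$, the series $D_d\zb_d$ is a polynomial of degree at
most $Cd$.
\end{The}

\begin{proof}
The case $d=0$ is trivial. Split the integral in
Proposition~\ref{integral} into the finitely many cosets of $\varpi^NW$.
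On a coset, $\Psi$ is constant. The matrices $A_{i,b}$ are independent,
and each is uniformly distributed in a residue class modulo $\varpi^N$.
By \eqref{length}, the integral over the coset is therefore $\Psi$ times
a constant times a product, over $(i,b)$, of integrals as in
Claim~\ref{coset}, with $Q=q^{\nu_i}$ and $\tau=t^{b\nu_i}$.

The denominators in that claim multiply to $D_d$. The numerators have
total degree at most $Nd\sum_{i,b}b\nu_i=Nd\deg D_1$. Hence $D_d\zb_d$ is
a Laurent polynomial with no exponent above $Cd$. It is also a power
series.
\end{proof}

\begin{Cor}\label{numerator}
For every $m\ge0$, the series $P_m=D_m\gb_m$ is a polynomial of degree at
most $Cm$.
\end{Cor}

\begin{proof}
The relation (\textbf{z-g}) is triangular with nonzero diagonal. So
$\gb_m$ is a $\Q$-linear combination of $\zb_0,\dots,\zb_m$. For $d\le m$,
the polynomial $D_m\zb_d=(D_m/D_d)\,D_d\zb_d$ has degree at most
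$(m-d)\deg D_1+Cd\le Cm$.
\end{proof}

\begin{Rem}\label{smooth}
Suppose that $R=\OO[\e]/(\e^r)$. Lemma~\ref{measure} and the formulas
\eqref{length} and \eqref{igusa} show that $\zb_d$ is a constant multiple
of $1/D_d$. The constant is $1$, as one sees at $t=0$. Hence
$Z_R=1/D_\infty$.
\end{Rem}

\section{From finite rank to $Z_R$}\label{sec:limit}

\subsection{Summing the geometric series}

\begin{The}\label{main}
Let $R$ be a plane curve singularity satisfying $(*)$. Then
\[
E_R(t)=D_\infty(t)\,Z_R(t)
\]
is an entire function. There are constants $c_1,c_2>0$ such that its
$n$-th Taylor coefficient is at most $c_1e^{-c_2n^2}$ in absolute value.
In particular, $Z_R$ continues meromorphically to $\C$.
\end{The}

\begin{proof}
Let
\[
\Pi(\rho)=\prod_{i=1}^s\prod_{b=1}^{r_i}\prod_{j\ge1}
\bigl(1+(q^{-j}\rho^b)^{\nu_i}\bigr).
\]
Every subproduct of $D_\infty$ is bounded by $\Pi(\rho)$ on the disc
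$|t|\le\rho$, and $\log\Pi(\rho)=O(\log^2\rho)$ as $\rho\to\infty$.

The coefficients of $\gb_m$ are nonnegative. So Theorem~\ref{tail} gives
\[
|P_m(t)|\le3\,\Pi(1/4)\,q^{-\binom m2}\qquad(|t|=1/4).
\]
By Corollary~\ref{numerator}, $t^{-Cm}P_m(t)$ is holomorphic in
$|t|\ge1/4$, including the point at infinity. The maximum principle then
yields, for every $\rho\ge1/4$,
\[
|P_m(t)|\le3\,\Pi(1/4)\,q^{-\binom m2}(4\rho)^{Cm}\qquad(|t|\le\rho).
\]
Consequently the series of entire functions
\[
\sum_{m\ge0}\frac{D_\infty(t)}{D_m(t)}\,P_m(t)
\]
converges uniformly on every disc. For $|t|\le1/4$ its sum is
$D_\infty\sum_m\gb_m=E_R$. So $E_R$ is entire, and
\[
\max_{|t|\le\rho}|E_R(t)|\le3\,\Pi(1/4)\,\Pi(\rho)
\sum_{m\ge0}q^{-\binom m2}(4\rho)^{Cm}\le e^{c_3\log^2\rho}
\]
for some $c_3>0$ and all large $\rho$. Cauchy's estimate with
$\log\rho=n/(2c_3)$ bounds the $n$-th coefficient by $e^{-n^2/(4c_3)}$
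for large $n$.
\end{proof}

The converse comes from the classical dimension count for modules killed
by $\m^2$.

\begin{Pro}\label{nonplanar}
Let $R$ be a complete noetherian local ring with residue field $k$, and
let $e=\dim_k\m/\m^2\ge3$. Then the coefficient of $t^{2n}$ in $Z_R$ is at
least $q^{(e-3)n^2}$. In particular $Z_R(1)=\infty$.
\end{Pro}

\begin{proof}
The space $\m R^n/\m^2R^n\simeq k^{en}$ has $\qb{en}{n}\ge q^{(e-1)n^2}$
subspaces of codimension $n$. Each defines a submodule of colength $2n$
in $R^n$, which contributes $q^{-2n^2}t^{2n}$ to $\zb_n$. Now apply
\eqref{monotone}.
\end{proof}

\begin{Cor}\label{criterion}
Let $R$ be a reduced complete noetherian local ring of dimension one with
finite residue field. The following are equivalent.
\begin{enumerate}
\item $\dim_k\m/\m^2\le2$.
\item $Z_R/Z_{\tilde R}$ is an entire function.
\item $Z_R(1)<\infty$.
\end{enumerate}
\end{Cor}

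\begin{proof}
Theorem~\ref{main} shows that (1) implies (2). The series $Z_{\tilde R}$
converges in $|t|<q$, so (2) implies (3). By
Proposition~\ref{nonplanar}, (3) implies (1).
\end{proof}

\subsection{Global curves and orders}

\begin{Cor}\label{global}
\quad
\begin{enumerate}
\item Let $f=\prod f_i^{r_i}\in\F_q[x,y]$ be a nonconstant polynomial,
factored into irreducibles. Let $\zeta_i(t)$ be the zeta function of the
normalization of the affine curve $f_i=0$. Let $a_n$ be the number of
pairs $X,Y\in\Mat_n(\F_q)$ with $XY=YX$ and $f(X,Y)=0$. Then
\[
\sum_{n\ge0}\frac{a_n\,t^n}{|\GL_n(\F_q)|}
=E(t)\prod_i\prod_{b=1}^{r_i}\prod_{j\ge1}\zeta_i(q^{-j}t^b),
\]
where $E$ is entire.
\item Let $A=\Z[x]/(f)$, with $f$ monic, nonconstant and squarefree, and
let $\tilde A$ be the maximal order of $A\otimes\Q$. Then
\[
\sum_M\frac{|M|^{-z}}{|\Aut_AM|}=E(z)\prod_{j\ge1}\zeta_{\tilde A}(z+j),
\]
where $M$ runs over the finite $A$-modules and $E$ is entire.
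\end{enumerate}
In particular, both series continue meromorphically to $\C$.
\end{Cor}

\begin{proof}
By the orbit--stabilizer formula, the series in (1) equals
$\sum_Mt^{\dim M}/|\Aut M|$, over the finite modules of $\F_q[x,y]/(f)$.
A finite module is the direct sum of its localizations. So both series
are Euler products of the series $Z_R$ of the completed local rings $R$.
These rings are plane curve singularities satisfying $(*)$.

The branches of $R$ correspond to the points of the normalization above
the given point. Hence the factors $1/D_\infty$ multiply to the displayed
products of zeta functions. By Remark~\ref{smooth}, $E_R=1$ outside the
finite singular locus of the underlying reduced scheme. The remaining
factors $E_R$ are entire by Theorem~\ref{main}.
\end{proof}

\section{The total mass}\label{sec:mass}

Condition $(*)$ is not needed in this section.

\subsection{An invariance property}
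Let $R$ be a plane curve singularity. A finitely generated $R$-module is
\emph{torsion-free} if it has no nonzero finite submodule. A
\emph{lattice} of rank $d$ is a torsion-free module $L$ with
$L\otimes K\simeq K^d$.

\begin{Lem}\label{invariance}
Let $H$ be a finitely generated $R$-module of finite projective
dimension with $H\otimes K\simeq K^d$. Then
\[
\sum_L[H:L]^{-d}=\zb^R_d(1),
\]
where $L$ runs over the torsion-free submodules of finite index in $H$.
\end{Lem}

\begin{proof}
Every such $L$ is a lattice of rank $d$. Fix a lattice $L_0$ of rank $d$.
We show that the sum over $L\simeq L_0$ does not depend on $H$. The lemma
then follows by summing over the classes of $L_0$ and comparing with
$H=R^d$.

Choose a free submodule $F_0\subset L_0$ of finite index. Let $\alpha>0$
be the Haar probability of $\Aut L_0$ in the compact group $\End L_0$,
and let
\[
\beta=[\End L_0:\Hom(L_0,F_0)]\big/[L_0:F_0]^d .
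\]
Suppose that $L\subset H$ has finite index and $L\simeq L_0$. Let
$F\subset L$ correspond to $F_0$. By Claim~\ref{homindex},
$[\Hom(L_0,H):\Hom(L_0,F)]=[H:F]^d$. Therefore
\[
[\Hom(L_0,H):\Hom(L_0,L)]=\frac{[H:F]^d}{\beta\,[L:F]^d}
=\beta^{-1}[H:L]^d .
\]
So a Haar-random $\phi\in\Hom(L_0,H)$ is an isomorphism onto $L$ with
probability $\alpha\beta[H:L]^{-d}$.

The map $\phi\mapsto\phi\otimes K$ has finite kernel and open image in
$\Mat_d(K)$, where the non-invertible matrices form a null set. Hence
$\phi$ is almost surely injective with finite cokernel. The probabilities
above therefore add up to $1$, that is,
\begin{equation}\label{oneclass}
\sum_{L\simeq L_0}[H:L]^{-d}=(\alpha\beta)^{-1}.
\end{equation}
The right-hand side depends only on $L_0$.
\end{proof}

\subsection{Multiplicativity}
For coprime factors, the next theorem is a relative of the parabolic
descent of orbital integrals, cf.\ \cite{Y}. The proof below does not use
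coprimality.

\begin{The}\label{mass}
Let $f,f'\in S$ be nonzero non-units. Then, for every $d$,
\[
\zb_d^{S/(ff')}(1)=\zb_d^{S/(f)}(1)\,\zb_d^{S/(f')}(1).
\]
Consequently $Z_{S/(ff')}(1)=Z_{S/(f)}(1)\,Z_{S/(f')}(1)$.
\end{The}

\begin{proof}
The left-hand side is $\sum_L[S^d:L]^{-d}$, over the submodules
$L\subset S^d$ of finite index which contain $ff'S^d$. To such an $L$
attach
\[
L'=\{v\in S^d\mid fv\in L\}.
\]
This submodule contains $L$ and $f'S^d$. Conversely, fix a submodule
$L'\supset f'S^d$ of finite index. The submodules $L$ which give rise to
it are exactly those of finite index with
\[
fL'\subset L\subset L',\qquad L\cap fS^d=fL' .
\]

Consider the $S/(f)$-module $H=L'/fL'$. Reducing a finite free
$S$-resolution of $L'$ modulo $f$ shows that $H$ has finite projective
dimension, because $f$ is a nonzerodivisor on $S$ and on $L'$. The map
$H\to(S/(f))^d$ has finite cokernel and finite kernel
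$T=(L'\cap fS^d)/fL'$. So $H$ satisfies the hypotheses of
Lemma~\ref{invariance}, and $T$ is its largest finite submodule.

The condition $L\cap fS^d=fL'$ says that $L/fL'$ meets $T$ trivially,
that is, $L/fL'$ is torsion-free. By Lemma~\ref{invariance}, the
submodules $L$ attached to $L'$ contribute
\[
[S^d:L']^{-d}\sum_L[H:L/fL']^{-d}=[S^d:L']^{-d}\,\zb_d^{S/(f)}(1).
\]
Summing over $L'$ gives the first assertion. The second follows from
\eqref{monotone}.
\end{proof}

Write $\eta(q)=\prod_{j\ge1}(1-q^{-j})$.

\begin{Cor}\label{massformula}
Every plane curve singularity $R=S/(\prod f_i^{r_i})$ has finite mass,
and
\[
Z_R(1)=\prod_iZ_{S/(f_i)}(1)^{r_i}\ \ge\ \prod_i\eta(q^{\nu_i})^{-r_i}.
\]
Equality holds if and only if all the branches $S/(f_i)$ are regular.
\end{Cor}

\begin{proof}
The product formula is Theorem~\ref{mass}, and the factors are finite by
Corollary~\ref{criterion}. A regular branch has $\nu_i=1$ and mass
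$\eta(q)^{-1}$, by \eqref{dvr}.

Now let $R_i=S/(f_i)$ be singular. By \eqref{oneclass} with $L_0=F_0=R_i^d$,
the free submodules of $R_i^d$ contribute $\theta_{d,d}^{-1}$ to
$\zb_d(1)$. The submodules of colength one are not free, since $k$ has
infinite projective dimension. They contribute $(1-q^{-d})/(q-1)$. Letting
$d\to\infty$ gives $Z_{R_i}(1)>\eta(q)^{-1}\ge\eta(q^{\nu_i})^{-1}$.
\end{proof}

\begin{Cor}
Let $G$ be a finite abelian $p$-group. If $G$ is cyclic of order $p^n$,
then
\[
Z_{\Z_p[G]}(1)=\eta(p)^{-(n+1)}.
\]
If $G$ is not cyclic, then $Z_{\Z_p[G]}(1)=\infty$.
\end{Cor}

\begin{proof}
In the cyclic case $\Z_p[G]=\Z_p[[x]]/((1+x)^{p^n}-1)$. Its $n+1$ branches
are the cyclotomic rings $\Z_p[\zeta_{p^a}]$ for $0\le a\le n$, which are
regular. In general $\m/\m^2\simeq\F_p\oplus G/pG$, so
Proposition~\ref{nonplanar} applies when $G$ is not cyclic.
\end{proof}

\section{Open problems}\label{sec:problems}

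Condition $(*)$ was used only to construct the ring $R'$. It excludes
certain non-reduced rings, such as $(\Z/p^2)[[x]]$. For these we have
proved that the mass is finite, but not that $Z_R$ continues.

\begin{Prob}
Prove Theorem~\ref{main} without $(*)$.
\end{Prob}

The proof of Theorem~\ref{main} gives the upper bound
$\log|E_R(t)|\le c_3\log^2|t|$ for large $t$, with a crude constant.

\begin{Prob}
Determine the optimal constant in terms of invariants of the singularity.
\end{Prob}

Corollary~\ref{massformula} reduces the computation of the mass to the
case of a single branch. For $y^2=x^{2n+1}$ the answer is an
Andrews--Gordon product \cite{HJ2}.

\begin{Prob}
Express the mass of an arbitrary plane branch in terms of its
multiplicity sequence.
\end{Prob}

\appendix
\section{One-dimensional local rings}

In Claims~\ref{overring} and \ref{homindex}, $R=S/(\prod f_i^{r_i})$ is a
plane curve singularity with total ring of fractions $K$.

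\begin{Cla}\label{overring}
If $R$ satisfies $(*)$, then it is contained with finite index in a
subring of $K$ isomorphic to $\prod_i\OO_i[\e]/(\e^{r_i})$.
\end{Cla}

\begin{proof}
The ring $R$ has finite index in $\prod R_i$, where $R_i=S/(f_i^{r_i})$.
So it suffices to treat each $R_i\subset K_i$. Let $F_i$ be the residue
field of $K_i$, which is the field of fractions of $\OO_i$.

We first choose a discrete valuation ring $\OO_0\subset R_i$, with
uniformizer $y$. By $(*)$, $p$ is either a unit or zero in $K_i$. In the
first case take $\OO_0=\Z_p$ and $y=p$. In the second case, note that the
image of $R_i$ in $\OO_i$ contains all elements of sufficiently large
valuation. So we can choose $y\in R_i$ whose image has positive valuation
prime to $p$, and we take $\OO_0=\F_p[[y]]$. In both cases $R_i$ is a free
$\OO_0$-module of finite rank, $K_i=R_i[1/y]$, and $F_i$ is separable over
$\OO_0[1/y]$.

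By Hensel's lemma, $F_i$ lifts to a subfield of $K_i$ containing $\OO_0$.
Hence $K_i=F_i[\e]/(\e^{r_i})$ with $\e=f_i$. Expand the elements of an
$\OO_0$-basis of $R_i$ in powers of $\e$. Their constant terms lie in
$\OO_i$. After replacing $\e$ by $y^{-n}\e$ with $n$ large, so do all
their coefficients. Then $R_i\subset\OO_i[\e]/(\e^{r_i})$. The index is
finite, since both are $\OO_0$-lattices in $K_i$.
\end{proof}

Let $\OO$ be a complete discrete valuation ring with uniformizer
$\varpi$, valuation $v$, and residue field of cardinality $Q$. We recall
the classical formula \cite[Chapter 10]{I}
\begin{equation}\label{igusa}
\int_{\Mat_n(\OO)}\tau^{v(\det A)}\,dA
=\prod_{j=1}^n\frac{1-Q^{-j}}{1-Q^{-j}\tau}.
\end{equation}

\begin{Cla}\label{coset}
Let $N\ge1$ and $A_0\in\Mat_d(\OO)$. Then
\[
\prod_{j=1}^d(1-Q^{-j}\tau)\cdot
\int_{A_0+\varpi^N\Mat_d(\OO)}\tau^{v(\det A)}\,dA
\]
is a polynomial in $\tau$ of degree at most $Nd$.
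\end{Cla}

\begin{proof}
By the Smith normal form we may assume that
\[
A_0=\mathrm{diag}(\varpi^{a_1},\dots,\varpi^{a_{d-n}},0,\dots,0),
\qquad a_j<N .
\]
Write $A$ in blocks of sizes $d-n$ and $n$. Then
$v(\det A_{11})=\sum a_j$, and $A_{11}^{-1}$ has entries in
$\varpi^{1-N}\OO$. So $A_{21}A_{11}^{-1}A_{12}\in\varpi^N\Mat_n(\OO)$, and
the Schur complement $A_{22}-A_{21}A_{11}^{-1}A_{12}$ is uniformly
distributed in $\varpi^N\Mat_n(\OO)$.

By \eqref{igusa}, the integral is a constant multiple of
$\tau^{\sum a_j+Nn}\prod_{j\le n}(1-Q^{-j}\tau)^{-1}$. The resulting
polynomial has degree $\sum a_j+Nn+(d-n)\le Nd$.
\end{proof}

\begin{Cla}\label{homindex}
Let $H$ be a finitely generated $R$-module of finite projective
dimension, and let $F\subset H$ be a free submodule of finite index. For
every lattice $L_0$ of rank $d$,
\[
[\Hom(L_0,H):\Hom(L_0,F)]=[H:F]^d .
\]
\end{Cla}

\begin{proof}
The ring $R$ is Gorenstein and $L_0$ is a maximal Cohen--Macaulay module,
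so $\Ext^1_R(L_0,R)=0$ \cite[\S3.3]{BH}. The index in question is
therefore $|\Hom(L_0,M)|$, where $M=H/F$.

The finite module $M$ has finite projective dimension. By the
Auslander--Buchsbaum formula it has a resolution
\[
0\to R^a\xrightarrow{\ \Phi\ }R^a\to M\to0,
\]
and $\Phi$ is invertible over $K$. Using the vanishing of $\Ext^1$ again,
$\Hom(L_0,M)$ is the cokernel of $\Phi$ on $(L_0^*)^a$, where
$L_0^*=\Hom(L_0,R)$.

Now $L_0^*$ contains a copy of $R^d$ with finite index. On the finite
quotient $(L_0^*/R^d)^a$, the kernel and the cokernel of $\Phi$ have the
same order. By the snake lemma, the cokernel of $\Phi$ on $(L_0^*)^a$ has
the same order as its cokernel on $(R^d)^a$, which is $|M|^d$.
\end{proof}

\end{document}
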